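\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{obs}{Observation}
\DeclareMathOperator{\sd}{sd}
\title{Symmetric difference, implicit representations\\ and $P_7$-free bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which hereditary classes admit an implicit representation, that is, adjacency labels of length $O(\log n)$? We answer this question for all classes of bipartite graphs defined by one forbidden induced subgraph, by constructing such labels in the last open case, that of $P_7$-free bipartite graphs. We also settle two conjectures of Alecu, Alekseev, Atminas, Lozin and Zamaraev on symmetric difference. This parameter is bounded in $P_7$-free bipartite graphs, as they conjectured. However, bounded symmetric difference does not imply an implicit representation. On the other hand, graphs of symmetric difference at most $k\ge1$ have labels of length $O(k\log^2n)$, where the previous bound was $O(\sqrt{kn}\log^3n)$.
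\end{abstract}

{\it Keywords}: Implicit representation; Symmetric difference; Hereditary class; Bipartite graph

\section{Introduction}

A labelling scheme for a class of graphs gives every vertex a binary label, so that a fixed decoder can tell from two labels whether the two vertices are adjacent. If $O(\log n)$ bits suffice for $n$-vertex graphs, the class is said to admit an \emph{implicit representation} \cite{KNR}. Such a class has at most \emph{factorial speed}: it contains $2^{O(n\log n)}$ graphs on $n$ labelled vertices. Hatami and Hatami \cite{HH} showed that the converse fails for hereditary classes. Alecu, Alekseev, Atminas, Lozin and Zamaraev \cite{source} then studied two settings in which it might survive.

The first is that of \emph{monogenic} classes, that is, classes of $H$-free bipartite graphs for a single bipartite graph $H$. Such a class has at most factorial speed exactly when $H$ is an induced subgraph of $S_{1,2,3}$, $F_{t,p}$ or $P_7$ \cite{Allen,LZ,source}. In the first case an implicit representation follows from bounded clique-width \cite{skew,Spinrad}, and in the second case one is constructed in \cite{source}. For $P_7$-free bipartite graphs, implicit representations were known in subclasses, for instance when a double star \cite{ACLZ}, a chain graph \cite{HWZ} or an unbalanced $2P_3$ \cite{quasi} is also forbidden. In Section~\ref{sec:implicit} we obtain one for the whole class. This extends the theorem of \cite{source} to \emph{every} monogenic class of at most factorial speed.

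The second setting is that of classes of bounded \emph{symmetric difference}, where every induced subgraph has two vertices with almost the same neighbourhood. Conjecture~1 of \cite{source} says that $P_7$-free bipartite graphs form such a class. Conjecture~2 says that every such class admits an implicit representation. Bonnet, Duron, Sylvester and Zamaraev \cite{BDSZ} found labels of length $O(\sqrt{kn}\log^3n)$ for symmetric difference at most $k$, and asked whether polylogarithmic length is possible. Length $O(\log^2n)$ was known under the stronger hypothesis of linear neighbourhood complexity \cite{small,SZZ}.

In Section~\ref{sec:parameters} we prove Conjecture~1 and give labels of length $O(k\log^2n)$ for symmetric difference at most $k$. We then disprove Conjecture~2: for every $r$, symmetric difference $O(r)$ can force labels of length $\Omega(\log n\,(\log\log n)^r)$. The same construction shows that our upper bound is optimal up to a factor $O(\log\log n)$ when $k$ lies between a constant multiple of $\log\log n$ and $\log n$. The counterexamples to the implicit graph conjecture in \cite{HH,monotone} are classes selected by a counting argument. Ours is the class of all graphs with a given bound on a parameter, a candidate singled out in \cite{BDSZ}.

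Section~\ref{sec:pre} contains the definitions and quoted results, and Section~\ref{sec:con} describes what remains open.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple, and logarithms are binary. We write $N(x)$ for the neighbourhood of $x$, and $S+e$ for $S\cup\{e\}$. The number of vertices other than $x,y$ that are adjacent to exactly one of them is denoted $\sd(x,y)$. The \emph{symmetric difference} $\sd(G)$ is the least $k$ such that every induced subgraph with at least two vertices has distinct vertices $x,y$ with $\sd(x,y)\le k$ in that subgraph.

A bipartite graph $G=(U,W,E)$ comes with its two parts. A vertex is \emph{complete} to a set $X$, \emph{anticomplete} to $X$, or \emph{mixed} on $X$ if it is adjacent to all, to none, or to some but not all of the vertices of $X$ in the opposite part. A set $X$ is a \emph{module} if no vertex outside $X$ is mixed on it.

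\subsection{Graph classes}

A graph is \emph{$H$-free} if it has no induced copy of $H$. The tree $S_{1,2,3}$ consists of three paths of lengths $1,2,3$ with a common end. The graph $F_{t,p}$ consists of stars $K_{1,t+1}$ and $K_{1,p+1}$ sharing one leaf, and an isolated vertex in the part containing the leaves.

The path $P_7$ is isomorphic to its bipartite complement, so bipartite complementation preserves $P_7$-freeness. Calling the second, fourth and sixth vertices of the path $p,q,r$ gives the following description.

\begin{obs}\label{obs:P7}
A bipartite graph is $P_7$-free if and only if it has no vertices $p,q,r$ in the same part such that $q$ is mixed on both $N(p)-N(r)$ and $N(r)-N(p)$.
\end{obs}

\subsection{Tools}

The first tool describes the first layer of the chain decomposition of Lozin and Zamaraev.

\begin{theorem}[{\cite[Section 4]{LZ}}]\label{thm:LZ}
Let $G$ be a $P_7$-free bipartite graph with at least three vertices such that $G$ and its bipartite complement are connected. Then, in $G$ or in its bipartite complement, one of the parts contains disjoint sets $A$ and $C$ with the following properties: their neighbourhoods $B$ and $D$ are non-empty and disjoint, and every other vertex of that part is complete to $B$ or to $D$.
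\end{theorem}

A class has \emph{linear neighbourhood complexity} if, in each of its graphs, the neighbourhoods have $O(|X|)$ distinct intersections with any non-empty vertex set $X$. The second tool is a consequence of Haussler's packing lemma \cite{Haussler}.

\begin{theorem}[{see \cite[Appendix A]{BDPST}}]\label{thm:packing}
Every class of linear neighbourhood complexity has bounded symmetric difference.
\end{theorem}

\begin{theorem}[\cite{GM}]\label{thm:GM}
Suppose the elements of a finite linearly ordered set have positive weights with sum at most $M$. Then they can be given distinct binary codes, ordered lexicographically as the elements are, so that an element of weight $w$ has a code of length at most $\log(M/w)+2$.
\end{theorem}

\section{Graph parameters}\label{sec:parameters}

\subsection{Symmetric difference of $P_7$-free bipartite graphs}

We count neighbourhoods by deleting one vertex at a time, as in the usual proof of the Sauer--Shelah lemma.

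\begin{lemma}\label{lem:traces}
In a $P_7$-free bipartite graph $(U,W,E)$, the vertices of $U$ have at most $6|W|+1$ distinct neighbourhoods.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the family of these neighbourhoods. For $e\in W$, put $\mathcal F_e=\{S\in\mathcal F: e\notin S,\ S+e\in\mathcal F\}$. Deleting $e$ reduces the number of neighbourhoods by $|\mathcal F_e|$. By induction, it suffices to find $e$ with $|\mathcal F_e|\le6$. Assume there is none.

Each $\mathcal F_e$ is a chain under inclusion. Indeed, if $S,S'\in\mathcal F_e$, $p\in S-S'$ and $r\in S'-S$, then $p,e,r$ contradict Observation~\ref{obs:P7}.

Choose $e$ and $S_1\subset S_2\subset S_3\subset S_4$ in $\mathcal F_e$ so that $|S_3-S_2|$ is minimum. Take $f\in S_3-S_2$ and $T_1\subset\dots\subset T_7$ in $\mathcal F_f$. Some three consecutive sets $T\subset T'\subset T''$ among $T_2,\dots,T_6$ all contain $e$ or all avoid $e$. Bipartite complementation replaces $S_i$ by $W-(S_i+e)$ and $T_i$ by $W-(T_i+f)$, which reverses both chains and preserves their differences. We may therefore assume that $e\notin T''$.

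We first show that $S_2\subseteq T$. Let $g\in S_2-S_1$. The sets $S_1+e$ and $S_2+e$ contain $e$, avoid $f$, and differ on $g$. By Observation~\ref{obs:P7} for $e,g,f$, the sets $S_3$ and $T+f$, which contain $f$ and avoid $e$, agree on $g$. Hence $g\in T$. If there were a vertex $u\in S_1-T$, then the vertex with neighbourhood $S_2$ would be mixed on both
\[
(S_1+e)-(T+f)\supseteq\{u,e\}\qquad\text{and}\qquad (T+f)-(S_1+e)\supseteq\{g,f\}.
\]
Thus $S_2\subseteq T$.

The vertex with neighbourhood $T'+f$ is mixed on $(S_3+e)-T''\supseteq\{e,f\}$, so it is not mixed on $T''-S_3$. Therefore $T''-T'\subseteq S_3$ or $T'\subseteq S_3$. In either case one of $T''-T'$ and $T'-T$ is contained in $(S_3-S_2)-\{f\}$. It is the middle difference of a chain of four sets in $\mathcal F_f$, contradicting the choice of $S_2$ and $S_3$.
\end{proof}

Applying the lemma to both parts, we see that the neighbourhoods have at most $6|X|+2$ distinct intersections with any set $X$. Theorem~\ref{thm:packing} now proves Conjecture~1 of \cite{source}.

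\begin{theorem}\label{thm:P7sd}
The class of $P_7$-free bipartite graphs has linear neighbourhood complexity and bounded symmetric difference.
\end{theorem}

\subsection{Short labels for bounded symmetric difference}

The next lemma uses the merging process behind the signed tree models of \cite{BDSZ}. We run it again after each reduction of the graph by a constant factor, in the spirit of Welzl's repeated matchings \cite{Welzl}.

\begin{lemma}\label{lem:pairs}
Let $G$ have $n\ge2$ vertices and $\sd(G)\le k$. There are a linear order of $V(G)$ and at least $n/6$ disjoint pairs $\{a,b\}$ such that, for each pair, $N(a)\triangle N(b)$ is the symmetric difference of at most $5(k+2)$ intervals.
\end{lemma}

\begin{proof}
Put $V_1=V(G)$. For $i=1,\dots,n-1$, choose distinct $a_i,b_i\in V_i$ such that the set $E_i=(N(a_i)\triangle N(b_i))\cap V_i$ has at most $k+2$ elements, and put $V_{i+1}=V_i-\{a_i\}$. Every remaining vertex carries a list, initially consisting of itself. At step $i$, the list of $a_i$ is appended to that of $b_i$. The final list is our linear order, and all earlier lists are intervals in it.

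We also build a matching. If neither of the two chosen vertices is matched yet, we match them to each other. If exactly one is matched, we let it be $a_i$. No vertex is deleted while unmatched, so we obtain $\lfloor n/2\rfloor$ pairs.

Suppose $a_t,b_t$ are matched at step $t$, and put $F=N(a_t)\triangle N(b_t)$. By symmetry of adjacency, for $i<t$, exactly one of $a_i,b_i$ lies in $F$ if and only if exactly one of $a_t,b_t$ lies in $E_i$. Call such a step $i$ \emph{relevant}. As a vertex passes from list to list, the membership in $F$ of the owner of its list changes precisely at relevant steps. Hence $F$ is the symmetric difference of the lists carried by the vertices of $E_t$ at the start of step $t$ and the lists appended at relevant steps.

Let $e(v)$ be the number of sets $E_i$ containing $v$. We have used at most $k+2+e(a_t)+e(b_t)$ intervals. Since $\sum_v e(v)\le(k+2)(n-1)$, at least half of the pairs satisfy $e(a_t)+e(b_t)\le4(k+2)$.
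\end{proof}

\begin{theorem}\label{thm:upper}
For $k\ge1$, the $n$-vertex graphs of symmetric difference at most $k$ have a labelling scheme of length $O(k\log^2n)$.
\end{theorem}

\begin{proof}
For each pair $\{a,b\}$ of Lemma~\ref{lem:pairs}, put $\rho(a)=b$, and let $\rho$ fix all remaining vertices, including $b$. Put $F(x)=N(x)\triangle N(\rho(x))$. With square brackets denoting truth values,
\[
[xy\in E(G)]\equiv[\rho(x)\rho(y)\in E(G)]+[y\in F(x)]+[\rho(x)\in F(y)]\pmod2.
\]
The label of $x$ contains the positions of $x$ and $\rho(x)$ in the order, the intervals describing $F(x)$, and a recursively constructed label of $\rho(x)$ in the subgraph induced by the image of $\rho$. If $\rho(x)=\rho(y)$, the positions reveal this and the first term is zero. The subgraph has at most $5n/6$ vertices and symmetric difference at most $k$. There are thus $O(\log n)$ rounds, each adding $O(k\log n)$ bits.
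\end{proof}

\subsection{A lower bound}

Let $L$ be a sufficiently large integer, and put $\Gamma=2^{\lceil4\log L\rceil}$ and $\lambda=8\log\Gamma$. Let $\Delta\le L$ be a positive integer, and let $D\subseteq[L,2L]$ be a non-empty set of integers, any two of which differ by at least $\lambda$. Write each element of $D$ exactly $\Delta$ times to obtain a sequence $d_1\le\dots\le d_m$, where $m=\Delta|D|$.

We define a random bipartite graph $G(D,\Delta)$. The vertices of one part, called \emph{rows}, are the binary words of length $2L$. The vertices of the other part, called \emph{columns}, form disjoint sets $W_1,\dots,W_m$ with $|W_i|=2^{d_i}/\Gamma$. The \emph{nodes of level $i$} are the binary words of length $d_i$, and nodes of different levels are regarded as distinct. Every node of level $i$ picks a column in $W_i$, uniformly and independently. A row has one prefix at each level, and it is adjacent to the $m$ columns picked by these prefixes. The graph has at most $2\cdot4^L$ vertices.

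For a real $j\ge0$, the \emph{windows} of $j$ are the intervals $(j+\gamma,j+2\gamma]$ with $\gamma\in\{\lambda,2\lambda,4\lambda,\dots\}$. Let $g(D)$ be the maximum, over all $j$, of the number of windows of $j$ that meet $D$.

\begin{lemma}\label{lem:randomsd}
With probability greater than $1/2$, we have $\sd(G(D,\Delta))\le24\Delta+64g(D)+8$.
\end{lemma}

\begin{proof}
Let $S$ be a set of $s\ge1$ rows, and put $j=\log s$. A node is \emph{occupied} if it is a prefix of a row in $S$. An occupied node is \emph{repeated} if its column is also picked by a lexicographically smaller occupied node of the same level.

Fix $s$ and a window $(j+\gamma,j+2\gamma]$ meeting $D$, and let $d$ be the largest element of $D$ in it. The occupied nodes with lengths in this window are determined by the prefixes of length $d$ of the rows in $S$. There are at most $(\mathrm e2^d/s)^s\le(\mathrm e4^\gamma)^s$ possibilities for this set of prefixes. Each gives at most $\Delta\gamma s$ occupied nodes in the window. When their picks are exposed in order, each node is repeated with conditional probability at most $s\Gamma/2^{j+\gamma}=\Gamma2^{-\gamma}$. The probability that at least $8s$ of them are repeated is therefore at most
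\[
\binom{\Delta\gamma s}{8s}(\Gamma2^{-\gamma})^{8s}\le(\Delta\gamma\Gamma2^{-\gamma})^{8s}\le2^{-4\gamma s},
\]
because $\Delta\Gamma\le2^{\gamma/4}$ and $\gamma\le2^{\gamma/4}$. Moreover,
\[
\sum_\gamma\sum_{s\ge1}(\mathrm e4^\gamma2^{-4\gamma})^s\le\sum_\gamma\sum_{s\ge1}2^{-\gamma s}<\frac12 .
\]
So with probability greater than $1/2$, for every $S$, each window contains fewer than $8s$ repeated nodes. Assume this holds. There are at most $2\Delta s$ nodes of length at most $j$, and at most $\Delta s$ occupied nodes with length in $(j,j+\lambda]$. Hence the total number $R$ of repeated nodes is at most $(3\Delta+8g(D))s$.

Now consider an induced subgraph $H$ with at least two vertices and with row set $S$. If $s\le1$, or if two columns of $H$ have the same neighbourhood in $H$, then $H$ has a pair of symmetric difference at most $1$. Assume otherwise, and let $q$ be the number of occupied nodes whose column belongs to $H$.

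Columns picked by two or more occupied nodes contribute at most $2R$ to $q$. Columns picked by exactly one occupied node have distinct non-empty neighbourhoods in $S$, any two of which are nested or disjoint. There are fewer than $2s$ such columns. Thus $q\le2R+2s$.

Order $S$ lexicographically, and average over consecutive rows as in the argument for contiguity in \cite{source}. The rows with a given prefix form an interval, so the sum of $\sd(x,x')$ over consecutive rows $x,x'$ is at most $2q$. Some such pair has $\sd(x,x')\le2q/(s-1)\le8R/s+8$, as required.
\end{proof}

There are too few columns for their labels to record the picks. The next lemma shows that each row must then store its own picks, even though it shares most of them with many other rows.

\begin{lemma}\label{lem:randomlabels}
Fix $\ell\le mL/4$ and a decoder for labels of exactly $\ell$ bits. With probability greater than $1/2$, the graph $G(D,\Delta)$ has no labelling that is correct for this decoder.
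\end{lemma}

\begin{proof}
Let $\varphi$ assign labels to $W_1\cup\dots\cup W_i$, and let $u$ be a node of level $i$. Define $\Lambda(u)$ to be the set of $\ell$-bit words that the decoder declares adjacent, among these columns, to exactly those picked by the prefixes of $u$ at levels $1,\dots,i$. Let $u^-$ be the prefix of $u$ at level $i-1$. For $i=1$, let $\Lambda(u^-)$ consist of all $2^\ell$ words. Call $u$ \emph{lucky} if $|\Lambda(u)|>2^{-L/2}|\Lambda(u^-)|$.

Fix $\varphi$ and the picks at levels $1,\dots,i-1$. Different picks of $u$ give disjoint subsets $\Lambda(u)$ of $\Lambda(u^-)$, so fewer than $2^{L/2}$ picks make $u$ lucky. The nodes of level $i$ are therefore lucky independently, each with probability at most $2^{L/2}/|W_i|\le2^{-L/4}$. At least half of them are lucky with probability at most $2^{(1-L/8)2^{d_i}}$.

Since $\ell\le\Delta L^2$ and $\Gamma\ge\Delta^2L^2$, the number of assignments $\varphi$ is at most $2^{2\ell\Delta2^{d_i}/\Gamma}\le2^{2\cdot2^{d_i}}$. Also $\sum_i2^{(3-L/8)2^{d_i}}<1/2$. So with probability greater than $1/2$, for every labelling of the columns, fewer than half of the nodes at each level are lucky.

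Suppose this holds and there is a correct labelling. By averaging, some row has more than $m/2$ prefixes that are not lucky. Its prefix $u$ at level $m$ satisfies $|\Lambda(u)|<2^{\ell-mL/4}\le1$. But the label of the row belongs to $\Lambda(u)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:lower}
Every labelling scheme for $n$-vertex bipartite graphs of symmetric difference at most $k$ has length
\begin{enumerate}
\item[(1)] $\Omega(\log n\,(\log\log n)^r)$, if $r\ge1$ is a fixed integer and $k\ge128r+96$;
\item[(2)] $\Omega(k\log^2n/\log\log n)$, if $c\log\log n\le k\le\log n$, where $c$ is an absolute constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L$ be the largest integer with $2\cdot4^L\le n$. Adding isolated vertices does not increase symmetric difference, and labels can be brought to a common length with one extra bit. By Lemmas~\ref{lem:randomsd} and~\ref{lem:randomlabels}, the length is $\Omega(\Delta|D|L)$ whenever $24\Delta+64g(D)+8\le k$.

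For (1), put $\Delta=1$, let $q$ be the largest integer with $\lambda4^q\le L$, and take
\[
D=\Big\{2L-\lambda\sum_{i\in I}4^i\ :\ I\subseteq\{0,\dots,q-1\},\ |I|=r\Big\}.
\]
Then $|D|=\binom qr=\Omega((\log L)^r)$. Given $j$, let $d_0$ be the least element of $D$ greater than $j$, if there is one, and let $I_0$ be its index set. Consider $d>d_0$ in $D$, with index set $I$. The largest element $i$ of $I\triangle I_0$ belongs to $I_0$, and
\[
\tfrac23\lambda4^i\le d-d_0\le\tfrac43\lambda4^i.
\]
For each of the $r$ possible values of $i$, the corresponding numbers $d-j$ lie within a factor of $2$ of each other, so these elements $d$ meet at most two windows. Hence $g(D)\le2r+1$, which proves (1).

For (2), take $\Delta=\lfloor k/48\rfloor$ and $D=\{L,L+\lambda,L+2\lambda,\dots\}\cap[L,2L]$. Then $|D|=\Omega(L/\log L)$ and $g(D)\le\log(2L)$.
\end{proof}

Part (1) disproves Conjecture~2 of \cite{source}, already for symmetric difference $224$. Bounded symmetric difference implies bounded functionality \cite{functionality}, so the latter does not imply an implicit representation either. This answers another question of \cite{source}.

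\section{Implicit representations}\label{sec:implicit}

We now construct an implicit representation of $P_7$-free bipartite graphs. It is convenient to orient all pairs $u\in U$, $w\in W$: we write $u\to w$ if they are adjacent, and $w\to u$ otherwise. For sets, $X\to Y$ means that all arcs between them go from $X$ to $Y$. Reversing all arcs corresponds to bipartite complementation.

\begin{obs}\label{obs:arcs}
A $P_7$-free bipartite graph has no vertices satisfying
\[
z\to x\to y\to x'\to z,\qquad a\to b\to c,\qquad c\to\{x,x'\}\to a,\qquad y\to b\to z.
\]
\end{obs}

Indeed, $x\to\{y,a\}\to b\to\{z,c\}\to x$, and $x'$ is mixed on both $\{y,a\}$ and $\{z,c\}$. This contradicts Observation~\ref{obs:P7}.

A \emph{split} is a partition $(Z,Z')$ of the vertex set, with $|Z|,|Z'|\ge2$, such that the set of arcs from $Z$ to $Z'$ equals $S\times S'$ for some possibly empty sets $S\subseteq Z$ and $S'\subseteq Z'$. We first describe graphs without splits, and then show how to contract splits while keeping the labels short.

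\subsection{Graphs without splits}

\begin{lemma}\label{lem:structure}
Let $G$ be a $P_7$-free bipartite graph with at least two vertices and no split. After possibly reversing all arcs, there are a partition of $V(G)$ into at least two modules, called \emph{cells}, and integer functions $h,\alpha,\beta$ on $V(G)$ with the following properties.
\begin{enumerate}
\item[(1)] Each function is constant on the intersection of a cell with a part, and $h$ has different parities on the two parts.
\item[(2)] If $u,v$ lie in opposite parts and in different cells, and $h(u)<h(v)$, then $u\to v$ if and only if $h(v)=h(u)+1$ and $\beta(u)>\alpha(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G$ has at most three vertices, its orientation is acyclic. Take singleton cells, let $h$ be $0$ on $U$ and $1$ on $W$, and let $\alpha=\beta$ decrease along arcs. Assume now that $G$ has at least four vertices.

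The orientation is strongly connected. Otherwise there is a partition $(Z,Z')$ into non-empty sets with no arc from $Z$ to $Z'$. This is a split, or becomes one after we move a vertex to a side of size one. In particular, $G$ has no isolated vertex. If $G$ were disconnected, a component $Z$ would give a split, with arcs $(Z\cap W)\times(U-Z)$. So $G$ is connected, and likewise its bipartite complement.

By Theorem~\ref{thm:LZ}, after possibly reversing all arcs, one part contains disjoint sets $A,C$ with non-empty disjoint out-neighbourhoods $B,D$, such that every other vertex $v$ of this part satisfies $v\to B$ or $v\to D$. Let $L_i$ be the set of vertices at directed distance $i$ from $A$. Thus $L_0=A$, $L_1=B$, $C\subseteq L_2$ and $D\subseteq L_3$. We have $L_j\to L_i$ whenever $j\ge i+3$. A \emph{parent} of a vertex in $L_i$ is an in-neighbour in $L_{i-1}$. Each vertex of $L_2-C$ has a parent in $B$, so $(L_2-C)\to D$.

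A \emph{bad cycle at layer $i$} is a cycle $z\to x\to y\to x'\to z$ with $z\in L_{i-1}$, $x,x'\in L_i$ and $y\in L_{i+1}$. We show in three steps that there is none.

\medskip\noindent
\emph{Step 1. There is no bad cycle at layer $1$.}

Some vertex $c\notin A\cup C$ has an in-neighbour $b\in D$, since otherwise the arcs leaving $C\cup D$ would be $D\times A$, giving a split. Then $c\to B$. Let $a\in C$ be an in-neighbour of $b$. In a bad cycle at layer $1$ we have $y\to x'\in B$, so $y\notin C$ and therefore $y\to b$. Also $b\to A$ and $B\to a$. This contradicts Observation~\ref{obs:arcs}.

\medskip\noindent
\emph{Step 2. In a bad cycle at layer $i\ge2$, the vertices $x,x'$ have no common parent $c$ such that $c,z$ have a common parent $b$.}

Suppose they do. Then $y\to b$. By Observation~\ref{obs:arcs}, it suffices to find $a$ with $\{x,x'\}\to a\to b$. If $i\ge3$, take a parent of $b$. Let $i=2$, so that $b\in A$. Since $x'\to z\in B$, we have $x'\notin C$, and hence $x'\to D$. Now $y\to x'$ gives $y\notin D$. Then $x\to y$ gives $x\notin C$, and hence $x\to D$. Any $a\in D$ will do.

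\medskip\noindent
\emph{Step 3. There is no bad cycle.}

Take a bad cycle $z,x,y,x'$ at the smallest possible layer $i$, so that $i\ge2$. As there is none at layer $i-1$, the following holds:
\begin{itemize}
\item[($*$)] if $p\to v\to p'$ with $p,p'\in L_{i-1}$ and $v\in L_i$, then every parent of $p$ is a parent of $p'$.
\end{itemize}
By ($*$) and Step 2, the vertices $x,x'$ have no common parent. So a parent $c$ of $x'$ gives a cycle $z\to x\to c\to x'\to z$. Let $K$ be the strong component of $L_{i-1}\cup L_i$ containing this cycle. By ($*$), all vertices of $K\cap L_{i-1}$ have the same non-empty set $\Pi$ of parents.

No arc enters $K$ from $(L_{i-1}\cup L_i)-K$. To see this, note that the tail $v$ of such an arc satisfies $v\to K$. If $v\in L_{i-1}$, then $v$ is a common parent of $x,x'$, which is impossible. If $v\in L_i$, a parent $p$ of $v$ lies outside $K$. By the previous case $K\to p\to v\to K$, which puts $v$ in $K$.

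We divide each $L_j$ with $j\ge i-1$ into sets $L_j^+$ and $L_j^-$. For $j\in\{i-1,i\}$, let $L_j^+=K\cap L_j$. For $j>i$, let $L_j^+$ consist of the vertices of $L_j$ with no parent in $L_{j-1}^-$. We claim that
\begin{equation}\label{eq:strands}
L_{j+1}^+\to L_j^-\quad\text{and}\quad L_j^+\to L_{j+1}^-\qquad\text{for all }j\ge i-1.
\end{equation}
Both relations have been proved for $j=i-1$, and the first holds by definition for $j\ge i$. We prove the second by induction on $j\ge i$.

Suppose $v\to u$ with $v\in L_{j+1}^-$ and $u\in L_j^+$. Let $u'\in L_j^-$ be a parent of $v$, and let $c'$ be a parent of $u$. Then $c'\in L_{j-1}^+$, so $c'$ is also a parent of $u'$. We choose a vertex $z'\in L_{j-1}$ as follows.
\begin{itemize}
\item If $j=i$, let $z'$ be an out-neighbour of $u$ in $K$. Any vertex of $\Pi$ is a common parent of $c'$ and $z'$.
\item If $j>i$, let $z'\in L_{j-1}^-$ be a parent of $u'$. Any parent of $c'$ lies in $L_{j-2}^+$, and so is also a parent of $z'$.
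\end{itemize}
In both cases $z'\to u'\to v\to u\to z'$ is a bad cycle contradicting Step 2. This proves \eqref{eq:strands}.

Since $y\to x'\in L_i^+$, we have $y\in L_{i+1}^+$. If $L_{i+3}^-$ were non-empty, there would be a path $a\to b\to c$ through $L_{i+1}^-,L_{i+2}^-,L_{i+3}^-$. By \eqref{eq:strands}, $\{x,x'\}\to a$ and $y\to b$. By the distances between the layers, $c\to\{x,x'\}$ and $b\to z$. This contradicts Observation~\ref{obs:arcs}. Therefore $L_j^-$ is empty for all $j\ge i+3$.

Let $Z'$ be the union of the sets $L_j^+$, and let $Z$ be its complement. By \eqref{eq:strands}, the set of arcs from $Z$ to $Z'$ is exactly
\[
(\Pi\cup L_{i+2}^-)\times L_{i-1}^+ .
\]
The set $Z'$ contains $K$. The set $Z$ contains $A\cup B$ if $i\ge3$. If $i=2$, it contains $A\cup C$, since the vertices of $C$ have no out-neighbours in $L_1$. Thus $(Z,Z')$ is a split, and this contradiction completes Step 3.

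\medskip
Let $K$ be a strong component of $L_i\cup L_{i+1}$ with more than one vertex. If $z\in L_{i-1}$ were mixed on $K$, then a directed path in $K$ from an out-neighbour of $z$ to an in-neighbour of $z$ would yield a bad cycle at layer $i$. Similarly, a vertex of $L_{i+2}$ mixed on $K$ would yield one at layer $i+1$. No other vertex outside $K$ can be mixed on it. So $K$ is a module.

These modules are pairwise disjoint. Otherwise, two of them, $K\subseteq L_{i-1}\cup L_i$ and $K'\subseteq L_i\cup L_{i+1}$, share a vertex $x$. Take a path $x\to z\to x'$ in $K$. As $z$ is not mixed on $K'$, we have $x'\notin K'$. Now $x$ is mixed on $K'$ and $x'$ is not. So some vertex of $K'\cap L_{i+1}$ is adjacent to exactly one of $x,x'$, although $K$ is a module.

Let the cells be these modules and the remaining single vertices. There are at least two cells, since $L_0,\dots,L_3$ are non-empty. For each $i$, number the strong components of $L_i\cup L_{i+1}$ so that the numbers decrease along arcs between components. For $v\in L_i$, put $h(v)=i$, and let $\alpha(v)$ and $\beta(v)$ be the numbers of its components in $L_{i-1}\cup L_i$ and $L_i\cup L_{i+1}$, respectively. Put $\alpha=0$ on $L_0$. Then (2) holds. Finally, in each intersection of a cell with a part, give all vertices the values of one of them. This achieves (1), and it preserves (2) because the cells are modules.
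\end{proof}

\subsection{$P_7$-free bipartite graphs}

A \emph{piece} of a bipartite graph $G$ is a non-empty set $Z\subseteq V(G)$ together with a possibly empty set $S\subseteq Z$, such that
\begin{itemize}
\item the vertices of $S$ lie in one part and have the same neighbours outside $Z$;
\item every vertex of $Z-S$ is complete or anticomplete to $V(G)-Z$.
\end{itemize}
Both sides of a split are pieces. The complement of a proper module is a piece with $S=\emptyset$.

We prove a weighted statement. Its proof combines heavy paths with the codes of Theorem~\ref{thm:GM}, as in the labelling of nearest common ancestors in \cite{AGKR}. Labels will be words over a fixed finite alphabet that includes brackets, so that their fields can be separated.

\begin{lemma}\label{lem:weighted}
There are a constant $C$ and a decoder with the following property. Let $G$ be a $P_7$-free bipartite graph with positive vertex weights $w$. Suppose that the total weight is at most $M$ and that each weight is at most $M/2$. Then every vertex $v$ can be given a \emph{name} and a \emph{record}, each of length at most
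\[
C\Big(\log\frac M{w(v)}-\frac12\Big),
\]
so that the names are distinct and the decoder determines the adjacency of two vertices from their names and records.
\end{lemma}

\begin{proof}
We use induction on the number of vertices.

\medskip\noindent
\emph{Contraction.} Start with $G_1=G$. At step $t$, choose a piece $(Z_t,S_t)$ of $G_t$ with $w(Z_t)\le M/2$ such that $|Z_t|\ge2$ or $S_t=\emptyset$. Obtain $G_{t+1}$ by deleting $Z_t$, except that if $S_t\ne\emptyset$, one vertex of $S_t$ is kept and given weight $w(Z_t)$. Stop when no such piece exists.

Suppose the resulting graph $G^*$ is non-empty. It has at least two vertices. It has no split, since one side of a split has weight at most $M/2$. So Lemma~\ref{lem:structure} applies. Each cell has weight at most $M/2$, since otherwise its complement could be chosen as a piece. We delete the cells one by one in further steps, called \emph{final}, in which $Z_t$ is the cell and $S_t=\emptyset$.

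The process defines a rooted forest whose leaves are the vertices of $G$ and whose inner nodes are the steps. The children of $t$ are the elements of $Z_t$, where a vertex kept by earlier steps is identified with the latest of those steps. Put $w(t)=w(Z_t)$. The roots are the steps with $S_t=\emptyset$.

For a vertex $v$ of $G$, let $\tau(v)$ be the first step $t$ on its path to the root such that the path enters $t$ from a child outside $S_t$. In every $G_t$ with $t\le\tau(v)$, the vertex $v$ is represented by a vertex of the same part. By the definition of a piece, passing to representatives preserves adjacency. Thus, for $u,v$ in opposite parts with $t=\tau(u)\le\tau(v)$, there are three cases.
\begin{enumerate}
\item[(A)] The step $t$ is an ancestor of $v$. Then $u,v$ are adjacent if and only if the corresponding two children of $t$ are adjacent in $G_t$.
\item[(B)] The step $t$ is neither an ancestor of $v$ nor final. Then adjacency is given by a bit $\varepsilon(u)$, saying whether the representative of $u$ is complete to $V(G_t)-Z_t$.
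\item[(C)] The step $t$ is final and is not an ancestor of $v$. Then the representatives lie in different cells, and Lemma~\ref{lem:structure}(2) gives their adjacency.
\end{enumerate}

\noindent
\emph{Heavy paths.} For each step $t$, declare one child $t'$ of maximum weight \emph{heavy} and the others \emph{light}. Put
\[
M_t=\min\{w(t),\ 2(w(t)-w(t'))\},
\]
and put $M_v=w(v)$ for a leaf $v$. The light children of $t$ have total weight at most $M_t$, and each has weight at most $M_t/2$. They induce a subgraph of $G_t$ with fewer vertices than $G$. By induction, each light child $c$ has a \emph{local name} and a \emph{local record} of length at most $C(\log(M_t/w(c))-1/2)$.

The edges to heavy children divide the forest into \emph{heavy paths}. Write $w(P)$ for the weight of the top node of a heavy path $P$. By telescoping, $\sum_{\sigma\in P}M_\sigma\le2w(P)$. The heavy paths with exactly $j$ light edges above them have total weight at most $M$, and each has weight at most $M/2^{j+1}$. Hence $\sum_Pw(P)^2\le M^2$.

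Let $\sigma(v)$ be the last node on the path from $v$ to $\tau(v)$ that is entered from a light child. If there is none, put $\sigma(v)=v$. The nodes $\sigma(v)$ and $\tau(v)$ lie on the same heavy path. If they differ, then $\tau(v)$ is determined by $\sigma(v)$: it is the first step $t$ above $\sigma(v)$ whose heavy child is outside $S_t$. For each node $t$, let $\nu(t)$ be the sum of $M_\sigma$ over the set $\{t\}\cup\{\sigma(v):\tau(v)=t\}$. Each $M_\sigma$ is counted at most twice, so
\[
\nu(t)\ge M_t,\qquad\nu(\tau(v))\ge M_{\sigma(v)},\qquad\sum_{t\in P}\nu(t)\le4w(P),\qquad\sum_t\nu(t)^2\le16M^2.
\]

Ignoring elements of weight zero, we use Theorem~\ref{thm:GM} to obtain four kinds of codes:
\begin{itemize}
\item \emph{root codes} for the roots, in any order, with weights $w$;
\item \emph{position codes} for the nodes of each heavy path, in their order along the path, with weights $\nu$;
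\item \emph{time codes} for the steps, in their order in the process, with weights $\nu^2$;
\item \emph{number codes} for the values of $h,h+1,\alpha,\beta$ on $G^*$, in their natural order. A value is weighted by the total weight of the cells in which it occurs, so these weights sum to at most $8M$.
\end{itemize}
Below, $c_0$ is a sufficiently large absolute constant that accounts for codes and brackets, and $C=6c_0$.

\medskip\noindent
\emph{Names.} To name $v$, walk down from its root $\rho$, first writing the root code. Whenever the walk leaves a heavy path $P$ at a step $t$ for a light child $c$, write the position code of $t$ and the local name of $c$. End with the position code of $v$. The names are distinct, and the initial segment preceding a position code identifies the heavy path on which that position lies.

Passing from the top of $P$ to $c$ costs at most
\[
c_0\Big(\log\frac{w(P)}{M_t}+1\Big)+C\Big(\log\frac{M_t}{w(c)}-\frac12\Big)\le C\log\frac{w(P)}{w(c)}.
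\]
The last position code, on a path $P$, costs at most $c_0\log(w(P)/w(v))+c_0$. Since $\log(M/w(\rho))\ge1$, the root code and this extra $c_0$ together cost at most $C(\log(M/w(\rho))-1/2)$. Summing gives the required bound.

\medskip\noindent
\emph{Records.} The record of $v$ has two parts.
\begin{enumerate}
\item[(i)] For each step $t$ on the path from $v$ to $\tau(v)$ that is entered from a light child $c$, store the local record of $c$ and a bit saying whether $c$ is adjacent in $G_t$ to the heavy child of $t$.
\item[(ii)] Store the part of $v$, and the time code and position code of $\tau(v)$. If $\tau(v)$ is not final, store $\varepsilon(v)$. Otherwise, store the four number codes of the representative of $v$ and a bit saying whether the arcs were reversed in Lemma~\ref{lem:structure}.
\end{enumerate}
Each item of (i) costs at most $C\log(M_t/w(c))$. As $M_t\le w(t)$, these bounds sum to at most $C\log(M_{\sigma(v)}/w(v))$. Both $\nu(\tau(v))$ and $w(\tau(v))$ are at least $M_{\sigma(v)}$, and $M_{\sigma(v)}\le M/2$. Hence (ii) costs at most
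\[
c_0\Big(\log\frac M{M_{\sigma(v)}}+1\Big)\le C\Big(\log\frac M{M_{\sigma(v)}}-\frac12\Big).
\]
This gives the required bound for the record.

\medskip\noindent
\emph{Decoding.} Vertices in the same part are non-adjacent. Otherwise, compare the time codes, and say $t=\tau(u)\le\tau(v)$. The number of items of type (i) in the record of $u$ is the number of light edges between $u$ and $t$. It therefore locates the initial segment of the name of $u$ that identifies the heavy path containing $t$. The step $t$ is an ancestor of $v$ exactly when the name of $v$ begins with this segment, followed by the position code of $t$ or of a lower node. So the decoder knows which of (A), (B) and (C) applies.

In case (A), the position codes following this segment show whether each of $u,v$ lies below a light child or below the heavy child of $t$. The two children are distinct. If both are light, the decoder recurses on their local names and records, which are stored because $t\le\tau(u),\tau(v)$. If only one is light, its bit in (i) gives the answer. In case (B), the answer is $\varepsilon(u)$. In case (C), it follows by comparing number codes.
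\end{proof}

For a graph with $n\ge2$ vertices, apply Lemma~\ref{lem:weighted} with unit weights and $M=n$.

\begin{theorem}\label{thm:P7}
The class of $P_7$-free bipartite graphs admits an implicit representation.
\end{theorem}

This includes $P_7$-free chordal bipartite graphs, listed in \cite{source} as a minimal open case. It also completes the classification of monogenic classes.

\begin{corollary}
For a bipartite graph $H$ and the class $\mathcal X$ of $H$-free bipartite graphs, the following are equivalent:
\begin{enumerate}
\item[(1)] $\mathcal X$ admits an implicit representation;
\item[(2)] $\mathcal X$ has bounded symmetric difference;
\item[(3)] $\mathcal X$ has at most factorial speed;
\item[(4)] $H$ is an induced subgraph of $P_7$, $S_{1,2,3}$ or some $F_{t,p}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each of (1) and (2) implies (3); for (2), see \cite{ACLZ}. Conditions (3) and (4) are equivalent by \cite[Theorem 1]{source}. Both (1) and (2) hold for $S_{1,2,3}$-free bipartite graphs by \cite{skew,Spinrad,functionality}, and for $F_{t,p}$-free bipartite graphs by \cite{source}. They hold for $P_7$-free bipartite graphs by Theorems~\ref{thm:P7} and~\ref{thm:P7sd}.
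\end{proof}

\section{Conclusion}\label{sec:con}

For monogenic classes of bipartite graphs, factorial speed, bounded symmetric difference and implicit representation coincide. In general, bounded symmetric difference guarantees labels of length $O(\log^2n)$, but not of length $O(\log n)$.

We have not determined the optimal length for a fixed bound $k$ on the symmetric difference. For large $k$, Theorems~\ref{thm:upper} and~\ref{thm:lower} place it between $\log n\,(\log\log n)^{\Omega(k)}$ and $O(k\log^2n)$. Is the lower bound the right answer, up to the constant in the exponent? Hereditary classes with at most $n!\,c^n$ labelled $n$-vertex graphs have bounded symmetric difference \cite{SZZ}, so a positive answer would also improve the bound $O(\log^2n)$ known for them. It also remains to find the least $k$ for which symmetric difference at most $k$ does not imply an implicit representation.

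\begin{thebibliography}{99}

\bibitem{source}
B. Alecu, V.E. Alekseev, A. Atminas, V. Lozin, V. Zamaraev,
Graph parameters, implicit representations and factorial properties.
{\it Discrete Math.} 346 (2023) 113573.

\bibitem{functionality}
B. Alecu, A. Atminas, V. Lozin,
Graph functionality.
{\it J. Combin. Theory Ser. B} 147 (2021) 139--158.

\bibitem{quasi}
B. Alecu, A. Atminas, V. Lozin, D. Malyshev,
Combinatorics and algorithms for quasi-chain graphs.
arXiv:2104.04471.

\bibitem{Allen}
P. Allen,
Forbidden induced bipartite graphs.
{\it J. Graph Theory} 60 (2009) 219--241.

\bibitem{AGKR}
S. Alstrup, C. Gavoille, H. Kaplan, T. Rauhe,
Nearest common ancestors: a survey and a new algorithm for a distributed environment.
{\it Theory Comput. Syst.} 37 (2004) 441--456.

\bibitem{ACLZ}
A. Atminas, A. Collins, V. Lozin, V. Zamaraev,
Implicit representations and factorial properties of graphs.
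{\it Discrete Math.} 338 (2015) 164--179.

\bibitem{BDPST}
\'E. Bonnet, J. Duron, M. Pilipczuk, M. Soko{\l}owski, S. Toru\'nczyk,
Time-optimal APSP and matrix multiplication in classes of linear neighborhood complexity.
arXiv:2608.25212.

\bibitem{BDSZ}
\'E. Bonnet, J. Duron, J. Sylvester, V. Zamaraev,
Symmetric-difference (degeneracy) and signed tree models.
arXiv:2405.09011.

\bibitem{small}
\'E. Bonnet, J. Duron, J. Sylvester, V. Zamaraev,
Adjacency labeling schemes for small classes.
arXiv:2409.04821.

\bibitem{monotone}
\'E. Bonnet, J. Duron, J. Sylvester, V. Zamaraev, M. Zhukovskii,
Tight bounds on adjacency labels for monotone graph classes.
arXiv:2310.20522.

\bibitem{GM}
E.N. Gilbert, E.F. Moore,
Variable-length binary encodings.
{\it Bell System Tech. J.} 38 (1959) 933--967.

\bibitem{HWZ}
N. Harms, S. Wild, V. Zamaraev,
Randomized communication and implicit graph representations.
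{\it Proc. STOC 2022}, 1220--1233.

\bibitem{HH}
H. Hatami, P. Hatami,
The implicit graph conjecture is false.
{\it Proc. FOCS 2022}, 1134--1137.

\bibitem{Haussler}
D. Haussler,
Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension.
{\it J. Combin. Theory Ser. A} 69 (1995) 217--232.

\bibitem{KNR}
S. Kannan, M. Naor, S. Rudich,
Implicit representation of graphs.
{\it SIAM J. Discrete Math.} 5 (1992) 596--603.

\bibitem{skew}
V. Lozin,
Bipartite graphs without a skew star.
{\it Discrete Math.} 257 (2002) 83--100.

\bibitem{LZ}
V. Lozin, V. Zamaraev,
The structure and the number of $P_7$-free bipartite graphs.
{\it European J. Combin.} 65 (2017) 143--153.

\bibitem{Spinrad}
J.P. Spinrad,
{\it Efficient Graph Representations}.
Fields Institute Monographs 19, American Mathematical Society, 2003.

\bibitem{SZZ}
J. Sylvester, V. Zamaraev, M. Zhukovskii,
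Small classes have linear neighbourhood complexity.
arXiv:2611.15299.

\bibitem{Welzl}
E. Welzl,
Partition trees for triangle counting and other range searching problems.
{\it Proc. SoCG 1988}, 23--33.

\end{thebibliography}
\end{document}
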